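\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\ebf}[1]{\textbf{\emph{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Mating the Basilica with a Siegel disc: a short proof]{A Short Proof that the Basilica Mates with a Siegel Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

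\begin{abstract}
J.~Yang proved that a quadratic polynomial with a fixed Siegel disc of bounded type is conformally mateable with $z^2-1$. We give a short proof in which complex a priori bounds are replaced by a H\"older estimate for inverse branches. The estimate comes from following one orbit at a time, and it also yields Petersen's local connectivity theorem.
\end{abstract}

\maketitle

\section{The Definition of Mating} \label{sec:def}

Let $f$ be a monic quadratic polynomial whose filled Julia set $K$ is connected, and let $\phi:\C\setminus K\to\C\setminus\overline{\D}$ be its B\"ottcher coordinate. The \ebf{potential} is the function $\log|\phi|$, extended by zero to $K$. The \ebf{external ray} of angle $t\in\mathbb{R}/\mathbb{Z}$ is the curve $\{\arg\phi=2\pi t\}$. By Carath\'eodory's theorem, $\partial K$ is locally connected exactly when $\phi^{-1}$ extends continuously to the unit circle. In that case the ray of angle $t$ lands at a point $\tau(t)$ which depends continuously on $t$. Our reference for such standard facts is \cite{M}.

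Take two polynomials $f_1,f_2$ with connected and locally connected Julia sets. Following Douady and Hubbard \cite{Do1}, form the quotient
\[
K_1\vee K_2:=(K_1\sqcup K_2)/\{\tau_1(t)\sim\tau_2(-t)\},
\]
on which $f_1$ and $f_2$ induce a map $f_1\vee f_2$. The polynomials are \ebf{conformally mateable} if some homeomorphism $K_1\vee K_2\to\Chat$, conformal on $\mathring K_1\sqcup\mathring K_2$, conjugates $f_1\vee f_2$ to a rational map $R$. One then says that $R$ \ebf{realizes} their conformal mating.

It is convenient to keep the rays in the picture. Add a circle of directions at infinity to each of the two dynamical planes, and glue the direction $t$ of the first to the direction $-t$ of the second. The result is an oriented sphere $\Sigma$, on which $f_1$ and $f_2$ define a branched double cover $F$. The external rays of angles $t$ and $-t$ join up to a closed arc $\ell_t$ from $\tau_1(t)$ to $\tau_2(-t)$, which we call a \ebf{ray} of $\Sigma$. It depends continuously on $t$ in the Hausdorff metric, and $F(\ell_t)=\ell_{2t}$. Two points are \ebf{ray equivalent} if they are equal or are joined by a finite chain of rays.

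\begin{prop} \label{criterion}
Let $R$ be a rational map, and let $\Lambda:\Sigma\to\Chat$ be a continuous surjection with $\Lambda\circ F=R\circ\Lambda$. Suppose that $\Lambda$ is holomorphic on $\mathring K_1\sqcup\mathring K_2$ and that its fibres are the ray equivalence classes. Then $R$ realizes the conformal mating of $f_1$ and $f_2$.
\end{prop}

\begin{proof}
Every class meets $K_1\sqcup K_2$. So $\Lambda$ induces a continuous bijection from the compact space $K_1\vee K_2$ to $\Chat$, and this is a homeomorphism.
\end{proof}

\section{Matings with the Basilica Polynomial} \label{sec:basilica}

The critical point of the \ebf{basilica polynomial} $f_\bB(z):=z^2-1$ has period two. Matings with $f_\bB$ are therefore sought in the \ebf{basilica family}
\[
R_a(z):=\frac{a}{z^2+2z},\qquad a\in\C\setminus\{0\}.
\]

\begin{prop} \label{unique}
Let $|\lambda|=1$. A quadratic rational map with a superattracting $2$-cycle and a fixed point of multiplier $\lambda$ is M\"obius conjugate to some $R_a$. At most one $R_a$ has a fixed point of multiplier $\lambda$.
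\end{prop}

\begin{proof}
Move a critical point of the cycle to $\infty$ and its image to $0$. The map becomes $a/(z^2+bz)$. Here $b\ne0$, because the fixed points of $a/z^2$ have multiplier $-2$. Rescaling makes $b=2$. A fixed point $z$ of $R_a$ satisfies $a=z^2(z+2)$ and has multiplier $-(2z+2)/(z+2)$. If this equals $\lambda$, then $a=8(1+\lambda)^2/(2+\lambda)^3$.
\end{proof}

A polynomial in the $1/2$-limb of the Mandelbrot set cannot be mated with $f_\bB$. Outside that limb, mateability is known for hyperbolic polynomials by the work of Rees, Tan and Shishikura \cite{Re, Tan, Sh}, and for non-renormalizable polynomials without non-repelling cycles by Aspenberg and Yampolsky \cite{AY}. Dudko \cite{Du} treats many renormalizable polynomials. None of these results covers a Siegel fixed point.

\section{Matings with a Siegel Disc} \label{sec:main}

Fix an irrational number $\nu$ of \ebf{bounded type}, meaning that the entries of its continued fraction are bounded, and put $\lambda:=e^{2\pi i\nu}$. Let
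\[
f_\bS(z):=z^2+\frac{\lambda}{2}-\frac{\lambda^2}{4}.
\]
Up to affine conjugacy, this is the only quadratic polynomial with a fixed point of multiplier $\lambda$. We prove the following two theorems, which are due to Yang \cite{Ya}.

\begin{thma}
Exactly one member $R_\nu$ of the basilica family has a fixed Siegel disc with rotation number $\nu$. This disc is a quasidisc, and exactly one critical point lies on its boundary.
\end{thma}

\begin{thmb}
The polynomials $f_\bS$ and $f_\bB$ are conformally mateable. Their mating is realized by $R_\nu$, and by no other member of the basilica family.
\end{thmb}

Theorem B presupposes that the Julia set of $f_\bS$ is locally connected. This is a theorem of Petersen \cite{P1}. We do not assume it, and we recover it as corollary \ref{petersen}.

Two proofs of theorem B are known to us. The one in \cite{Ya} follows the approach of Yampolsky and Zakeri \cite{YZ}. It builds puzzles in three dynamical planes, and shrinks the pieces by adapting the complex a priori bounds of \cite{Yam}. Fu and Zhang \cite{FZ} prove more generally that $f_\bS$ mates with every postcritically finite quadratic polynomial. They rely on a Thurston-type realization theorem for Siegel maps, and on the Main Lemma of Wang, Yang, Zhang and Zhang \cite{WYZZ}, which says that pullbacks of a disc touching the Siegel boundary shrink. The long proof of that lemma follows hyperbolic neighbourhoods of arcs through the closest returns of the rotation. Theorem A is also a case of Zhang's general theorem \cite{Z}. None of these results is used below.

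Our simplification is to estimate derivatives instead of following the shapes of domains. An orbit can move closer to the Siegel disc, as measured in the linearizing coordinate, only by gaining a corresponding amount of hyperbolic expansion. Hence all inverse branches of all iterates satisfy one H\"older estimate (theorem \ref{holder}), and shrinking follows from the Arzel\`a--Ascoli theorem. We have not found this estimate in the literature. It involves no closest returns, and the arithmetic of $\nu$ enters the paper only through theorem \ref{HS}.

Several ingredients are borrowed. Definite expansion near the second preimage of the Siegel disc, and univalent pullback along the boundary until the critical value is met, go back to Petersen \cite{P1} and McMullen \cite{Mc}. Our spines are thin versions of the fixed bubble rays of \cite{AY, Ya}, and the argument that they land together is taken from \cite{Ya}. Obtaining the mating as a limit of lifts is the method of Rees and Shishikura \cite{Re, Sh}, which is also used in \cite{FZ}.

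Apart from textbook complex dynamics and quasiconformal geometry, we quote one result.

\begin{thm}[Herman, \'Swi\c{a}tek; see \cite{P2, BF}] \label{HS}
An orientation preserving real analytic circle homeomorphism, possibly with critical points, whose rotation number is of bounded type is quasisymmetrically conjugate to a rigid rotation.
\end{thm}

\section{An Explicit Blaschke Product Model and the Proof of Theorem A}

We start from the classical Blaschke products
\[
q_t(z):=-e^{-2it}\,\frac{z^2(z-3)}{1-3z},\qquad t\in\mathbb{R}.
\]
Their critical points are $0$, $\infty$ and the double critical point $1$. They restrict to orientation preserving homeomorphisms of $\partial\D$, and every rotation number occurs.

Besides $0$ and $\infty$, the fixed points of $q_t$ are the points $ue^{it}$ with $u+1/u=6\cos t$. Let $t_0:=\arccos(1/3)$. For $|t|<t_0$ this equation has a root $r\in(0,1)$. Put
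\[
p:=re^{it},\qquad \sigma_t(z):=\frac{p-z}{1-\bar pz},\qquad B_t:=\sigma_t\circ q_t.
\]
The map $q_t$ fixes $\infty$ and $1/\bar p$, and the involution $\sigma_t$ exchanges them. So $\{\infty,1/\bar p\}$ is a superattracting $2$-cycle of $B_t$ outside $\overline\D$.

\begin{lem} \label{rot}
There is $t\in(-t_0,t_0)$ such that $B_t|_{\partial\D}$ has rotation number $\nu$.
\end{lem}

\begin{proof}
We have $B_0(1)=1$ and $B_{-t}(z)=\overline{B_t(\bar z)}$. Hence the rotation number lifts to a continuous odd real function of $t$. It is enough to show that it tends to $1/2$ modulo $1$ as $t\to t_0$, for then the lift takes every value in $(-1/2,1/2)$.

Use the coordinate $x=i(e^{it}-z)/(e^{it}+z)$, in which the circle is the extended real line. The points $0$, $p$, $1/\bar p$ become $i$, $i\epsilon$, $-i\epsilon$, where $\epsilon=(1-r)/(1+r)\to0$. Thus $\sigma_t$ becomes $x\mapsto-\epsilon/x$. In this coordinate $q_t$ fixes $\pm i\epsilon$, and for $t$ near $t_0$ it is holomorphic and uniformly bounded on a fixed disc about $0$. So it has the form $x+(x^2+\epsilon^2)b_t(x)$, with $b_t$ uniformly bounded near $0$. After the substitution $x=\sqrt\epsilon\,y$, the map $B_t$ reads
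\[
y\longmapsto\frac{-1}{y+\sqrt\epsilon\,(y^2+\epsilon)\,b_t(\sqrt\epsilon\,y)}.
\]
These circle homeomorphisms converge to $y\mapsto-1/y$ at every real $y$, and hence uniformly, by monotonicity. The limit has rotation number $1/2$.
\end{proof}

\begin{proof}[Proof of theorem A]
We apply the surgery of Douady, Ghys, Herman and Shishikura \cite{Do2, BF} to the map $B_t$ of lemma \ref{rot}. By theorem \ref{HS} and the Beurling--Ahlfors extension, there is a quasiconformal map $H:\D\to\D$ whose boundary values conjugate $B_t$ to $z\mapsto\lambda z$. Define $G:=H^{-1}(\lambda H)$ on $\D$ and $G:=B_t$ elsewhere. This map is quasiregular. It has degree two, because a point outside $\overline\D$ has two $B_t$-preimages outside $\overline\D$, as one sees by counting the poles of $q_t$. It is not injective near $1$.

Pull the standard complex structure back to $\D$ by $H$, spread it to the iterated preimages of $\D$ by $G$, and keep the standard structure elsewhere. The result is $G$-invariant. Its dilatation is bounded, since $G$ is holomorphic outside $\overline\D$. If $\Phi$ straightens it, then $\Phi\circ G\circ\Phi^{-1}$ is a quadratic rational map with a superattracting $2$-cycle. On the quasidisc $\Phi(\D)$ this map is conformally conjugate to $z\mapsto\lambda z$. The boundary of $\Phi(\D)$ contains the critical point $\Phi(1)$, so $\Phi(\D)$ is the whole Siegel disc. The other critical point belongs to the $2$-cycle. Proposition \ref{unique} completes the proof.
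\end{proof}

The same surgery, applied to a map $q_t$ with rotation number $\nu$, gives the classical fact that the Siegel disc of $f_\bS$ is a quasidisc with the critical point on its boundary. From now on we write $R:=R_\nu$, and we denote the Siegel discs of $f_\bS$ and $R$ by $\bS_0$ and $\mathcal S_0$.

\section{The Construction of Spines} \label{sec:spines}

Let $f$ be one of $f_\bB$, $f_\bS$, $R$. Denote by $O_f$ the union of its periodic critical orbits, and by $\Omega_f$ the complement in $\Chat$ of $O_f$ and of the closed Siegel disc, if there is one. The complement of $\Omega_f$ is forward invariant and contains the critical values. So on a simply connected domain in $\Omega_f$, all inverse branches of all iterates are defined, univalent, and take values in $\Omega_f$.

\begin{lem}[Fatou] \label{fatou}
The inverse branches on a simply connected domain $V\subset\Omega_f$ form a normal family. If $V$ meets the Julia set, then every limit of branches $g_k$ of $f^{-n_k}$ with $n_k\to\infty$ is constant.
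\end{lem}

\begin{proof}
Normality follows from Montel's theorem. If the limit were not constant, some neighbourhood $W$ of a Julia point would lie in $g_k(V)$ for all large $k$. Then $f^{n_k}(W)\subset V$, so the maps $f^{n_k}$ would be normal on $W$. But $W$ contains a repelling periodic point.
\end{proof}

A \ebf{core} for $f$ is a compact set $C$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $f$ maps $C$ homeomorphically onto itself;
\item $C$ contains exactly one critical point $c$, and $c$ is not a critical value;
\item $C$ contains a chosen arc $\gamma_0$ from $f(c)$ to $c$ which meets the Julia set;
\item a point outside $\Omega_f$ either lies in $C$ or never enters $C$.
\end{enumerate}
Let $\iota$ be the M\"obius involution with $f\circ\iota=f$. Its fixed points are the critical points, so $f^{-1}(C)=C\cup\iota(C)$ and $C\cap\iota(C)=\{c\}$. Let $\gamma_1$ be the lift of $\gamma_0$ in $\iota(C)$; it starts at $c$. Inductively, let $\gamma_{k+1}$ be the lift of $\gamma_k$ that starts where $\gamma_k$ ends. The points of $\gamma_k$, other than its initial point, first enter $C$ at time $k$. In particular $\gamma_k$ contains no critical value for $k\ge1$, so the lifts are well defined. Moreover $\bigcup_{k\ge1}\gamma_k$ is a simple curve which meets $C$ only at $c$. We call it the \ebf{spine} of $C$.

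\begin{lem} \label{land}
The spine lands at a fixed point in the Julia set.
\end{lem}

\begin{proof}
The arc $\gamma_2$ lies in $\Omega_f$ and meets the Julia set. Lemma \ref{fatou}, applied to a neighbourhood of $\gamma_2$, gives $\diam\gamma_k\to0$. Since $f(\gamma_{k+1})=\gamma_k$ is adjacent to $\gamma_{k+1}$, every accumulation point of the spine is a fixed point in the Julia set. The accumulation set is connected and finite, so it is one point.
\end{proof}

\subsection{For the basilica polynomial}

Take the core $\gamma_0=[-1,0]$. It consists of two internal rays which land at the fixed point $(1-\sqrt5)/2$. The spine is $[0,\beta_\bB)$, where $\beta_\bB=(1+\sqrt5)/2$ is the landing point of the external ray of angle $0$. In the Fatou component of $0$, take the closed disc on which the B\"ottcher coordinate of $f_\bB^2$ has modulus at most $1/2$. Let $\bN$ be the union of this disc and its image. Then $\bN$ is a forward invariant neighbourhood of $\{0,-1\}$. Put
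\[
Z_\bB:=\bN\cup[-1,\beta_\bB].
\]
Let $V_\bB$ be the region of potential less than $1$, with $Z_\bB$ and the external ray of angle $0$ removed.

\subsection{For the Siegel polynomial}

Take the core $\overline{\bS_0}$, and let $\gamma_0$ consist of two radii in the linearizing coordinate. Only one fixed point $\beta_\bS$ lies in the Julia set, so the spine and the external ray of angle $0$ both land there. Let $Z_\bS$ be the union of $\overline{\bS_0}$, the spine and $\beta_\bS$. Let $V_\bS$ be the region of potential less than $1$, with $Z_\bS$ and the external ray of angle $0$ removed.

\subsection{For the candidate mating}

The map $R$ has two cores. The first is $\overline{\mathcal S_0}$, with $\gamma_0$ again made of two radii.

For the second, let $U_\infty$ and $U_0$ be the Fatou components of $\infty$ and $0$. The only critical point of $R^2$ in $U_\infty$ is $\infty$. So the B\"ottcher coordinate of $R^2$ maps $U_\infty$ conformally onto $\D$, and $R:U_0\to U_\infty$ is conformal. Matching B\"ottcher coordinates gives a conformal conjugacy $\chi$ from the immediate basin of $\{0,-1\}$ for $f_\bB$ onto $U_\infty\cup U_0$. Put $N:=\chi(\bN)$.

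The internal ray of angle $0$ in $U_\infty$ is a succession of segments of bounded hyperbolic length which tend to $\partial U_\infty$, each mapped by $R^2$ to the one before. As in lemma \ref{land}, it lands at a fixed point $\alpha$ of $R^2$. Counted with multiplicity, $R^2$ has five fixed points, namely $0$, $\infty$ and the three fixed points of $R$. Hence $R(\alpha)=\alpha$, and the image ray in $U_0$ also lands at $\alpha$. The two rays form an arc $C_\infty=\gamma_0$ from $0$ to $\infty$, which is our second core.

The forward invariant sets $\overline{\mathcal S_0}$ and $C_\infty\cup N$ are disjoint. Therefore the two spines are disjoint, and each misses the other core.

\begin{lem} \label{beta}
The two spines of $R$ land at the same fixed point $\beta$, which lies in neither core.
\end{lem}

\begin{proof}
Near $\alpha$, the map $R$ is an orientation preserving homeomorphism which reverses the arc $C_\infty$. So it exchanges the two sides of $C_\infty$. The tail of a spine avoids $C_\infty$ and is mapped along itself, so it cannot land at $\alpha$. Apart from $\alpha$ and the centre of $\mathcal S_0$, there is at most one fixed point.
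\end{proof}

Let $Z$ be the union of the two cores, the two spines, $\beta$ and $N$. It is forward invariant. To see its shape, consider the spine of $C_\infty$. The arc $\gamma_1=\iota(C_\infty)$ runs along the internal ray of angle $1/2$ in $U_\infty$, and then into the non-periodic component $\iota(U_0)$. The Fatou points of $\gamma_2$ lie in $\iota(U_0)$ or in a preimage of it. So $\gamma_2$ misses $U_\infty\cup U_0$, and hence so do all later $\gamma_k$. The spine of $\overline{\mathcal S_0}$ misses $U_\infty\cup U_0$ too. It follows that $Z$ is a \ebf{chain}: three disjoint closed Jordan discs, joined in a row by two disjoint arcs. The discs are $\overline{\mathcal S_0}$, $N\cap U_\infty$ and $N\cap U_0$, in this order. Put
\[
D:=\Chat\setminus Z.
\]

Each of $V_\bB$, $V_\bS$, $D$ is simply connected, and its boundary is a finite union of arcs. Each contains a Julia point, namely the other preimage of $\beta_\bB$, $\beta_\bS$ or $\beta$. So the following theorem applies to all three. It is essentially a special case of the Main Lemma of \cite{WYZZ}, and we prove it in sections \ref{sec:holder} and \ref{sec:shrink}.

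\begin{thm}[the Shrinking Theorem] \label{shrink}
Let $f$ be one of $f_\bB$, $f_\bS$, $R$. Let $V\subset\Omega_f$ be a simply connected domain which meets the Julia set, has locally connected boundary, and satisfies $\overline V\cap O_f=\varnothing$. Then the largest spherical diameter of a component of $f^{-n}(V)$ tends to $0$ as $n\to\infty$.
\end{thm}

\section{A H\"older Estimate for Inverse Branches} \label{sec:holder}

In this section $f$ is $f_\bS$ or $R$, its Siegel disc is $S$, and $\Omega:=\Omega_f$. Translate the coordinate so that the critical points are $0\in\partial S$ and $\infty\in O_f$. Then $f(w)=M(w^2)$ for a M\"obius map $M$. The other preimage of $S$ is $S':=-S$, and $\overline S\cap\overline{S'}=\{0\}$. Put
\[
v:=f(0),\qquad d(z):=\dist(z,S),\qquad d'(z):=\dist(z,S').
\]
Both $d(z)$ and $d'(z)$ are at most $|z|$. Fix $r_0>0$ so that no point of $O_f$ is within distance $4r_0$ of $S$, and let
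\[
Y:=\{z: 0<d(z)<r_0\},\qquad X:=f^{-1}(Y).
\]
The closure of $X\cup Y$ is a compact subset of $\C\setminus O_f$. The constants implied by $\lesssim$ and $\asymp$ never depend on the points, the orbits or the number of iterates involved.

\begin{thm} \label{holder}
There is $\eta\in(0,1]$ such that, for every $z\in Y$ and every local inverse branch $g$ at $z$ of any iterate of $f$,
\[
\frac{|g'(z)|}{1+|g(z)|^2}\lesssim d(z)^{\eta-1}.
\]
\end{thm}

\subsection{Height and expansion}

Since $S$ is a quasidisc, its linearizing coordinate extends to a quasiconformal map $\psi:\C\to\C$ with $\psi(S)=\D$. As $f$ is a rotation in this coordinate,
\begin{equation} \label{isom}
|\psi(f(x))-\psi(f(x'))|=|\psi(x)-\psi(x')|\qquad\text{for }x,x'\in\overline S.
\end{equation}
The \ebf{height} of a point $z\in\C\setminus\overline S$ is $h(z):=|\psi(z)|-1$.

We use three standard facts; see \cite[Chapter 3]{AIM} for the first and \cite{MS, GH} for the others.
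\begin{enumerate}[label=(Q\arabic*)]
\item The maps $\varphi=\psi^{\pm1}$ are H\"older continuous on bounded sets. They are also quasisymmetric: there is $\kappa\ge1$ such that, for $T\ge1$, the inequality $|a-b|\le T|a-e|$ implies $|\varphi(a)-\varphi(b)|\lesssim T^\kappa|\varphi(a)-\varphi(e)|$.
\item Any two points $z,z'\in\C\setminus\overline S$ are joined by an arc $\gamma$ of length $L\lesssim|z-z'|$ such that $d(\gamma(s))\gtrsim\min(s,L-s)$, where $s$ is arc length.
\item If $y\in\overline S$ and $0<r\le\diam S$, then $S$ contains a disc of radius $\gtrsim r$ within distance $r$ of $y$. The same holds for $S'$.
\end{enumerate}
Let $z\in\C\setminus\overline S$ and $T\ge1$. Applying (Q1) with $e$ a nearest boundary point gives
\begin{equation} \label{qs}
\begin{aligned}
|z-y|\le T\,d(z)\ &\Longrightarrow\ |\psi(z)-\psi(y)|\lesssim T^\kappa h(z),\\
|\psi(z)-\psi(y)|\le T\,h(z)\ &\Longrightarrow\ |z-y|\lesssim T^\kappa d(z).
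\end{aligned}
\end{equation}
Height can be read off on the boundary: for $x,x'\in\partial S$,
\begin{equation} \label{height}
|z-x|,\,|z-x'|\lesssim d(z)\lesssim|x-x'|\ \Longrightarrow\ h(z)\asymp|\psi(x)-\psi(x')|.
\end{equation}
Indeed, \eqref{qs} gives $|\psi(x)-\psi(x')|\lesssim h(z)$, and (Q1) gives $h(z)\le|\psi(x)-\psi(z)|\lesssim|\psi(x)-\psi(x')|$.

Every $z\in X\cup Y$ has a \ebf{base}: an arc $I\subset\partial S$, lying within distance $2d(z)$ of $z$, whose end points satisfy $|x-x'|\gtrsim d(z)$. To find one, start at a point $x$ nearest to $z$, and follow $\partial S$ until the distance from $x$ first equals $\min(d(z),\frac12\diam S)$.

Let $\rho$ be the density of the hyperbolic metric of $\Omega$. By the Schwarz lemma and the Koebe theorem, $\rho\asymp1/d$ on $X\cup Y$. The domain $\Omega':=f^{-1}(\Omega)$ lies in $\Omega\setminus\overline{S'}$, and $f:\Omega'\to\Omega$ is a covering. So the \ebf{expansion} of $f$ at $w\in\Omega'$ is
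\[
E(w):=\frac{\rho(f(w))\,|f'(w)|}{\rho(w)}=\frac{\rho_{\Omega'}(w)}{\rho(w)}\ge1.
\]
Comparing $\Omega'$ with $\Chat\setminus\overline{S'}$ gives $\rho_{\Omega'}\gtrsim1/d'$ on $X$. Hence
\begin{equation} \label{E}
E(w)\gtrsim\frac{d(w)}{\min(d(w),d'(w))}\qquad\text{for }w\in X.
\end{equation}

Finally, $M^{-1}$ is bi-Lipschitz on $\overline S\cup\overline Y$. So $|f(w)-f(y)|\asymp|w-y|\,|w+y|$ for $w\in X$ and $y\in\overline S$. One of the two factors is at least $|w|$, and both are at least $\min(d(w),d'(w))$. If $|w-y|\le2d(w)$, then $|w+y|\le4|w|$. Therefore, for $w\in X$ and $y\in\overline S$,
\begin{gather}
|f(w)-v|\asymp|w|^2,\qquad d(f(w))\gtrsim|w|\min(d(w),d'(w)), \label{sq1}\\
d(f(w))\le|f(w)-f(y)|\lesssim|w|\,d(w)\qquad\text{if }|w-y|\le2d(w). \label{sq2}
\end{gather}

\subsection{Three lemmas}

The first lemma bounds the loss of height in one step.

\begin{lem} \label{onestep}
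For $w\in X$ we have $h(w)\lesssim E(w)^\kappa\,h(f(w))$.
\end{lem}

\begin{proof}
Let $x,x'$ be the ends of a base of $w$, and let $y$ be either of them. By \eqref{sq2}, \eqref{sq1} and \eqref{E}, we have $|f(w)-f(y)|\lesssim E(w)\,d(f(w))$. So \eqref{qs} gives $|\psi(f(w))-\psi(f(y))|\lesssim E(w)^\kappa h(f(w))$. By \eqref{height} and \eqref{isom},
\[
h(w)\asymp|\psi(x)-\psi(x')|=|\psi(f(x))-\psi(f(x'))|\lesssim E(w)^\kappa h(f(w)).\qedhere
\]
\end{proof}

The implied constant in lemma \ref{onestep} could accumulate along an orbit. The next two lemmas prevent this: steps taken near $S'$ expand by a definite factor, and any run of the remaining steps changes the height by a bounded factor in total.

\begin{lem} \label{definite}
For every $A\ge1$ there is $\mu>1$ such that $E(w)\ge\mu$ whenever $w\in X$ and $d'(w)\le A\,d(w)$.
\end{lem}

\begin{proof}
In this proof constants may depend on $A$. We claim that $w$ lies within bounded hyperbolic distance in $\Omega$ of a point $w'\in S'$. If $r:=d(w)$ is bounded below, this is clear by compactness. If $r$ is small, (Q3) provides $w'\in S'$ with $|w-w'|\lesssim r$ and $d(w')\gtrsim r$. The arc from $w$ to $w'$ given by (Q2) has length $\lesssim r$. It lies in $Y$, and $d\gtrsim r$ along it. So its hyperbolic length is bounded.

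Take a universal covering $\D\to\Omega$ which sends $0$ to $w'$. Then $w$ has a lift whose modulus $s$ is bounded away from $1$. The preimage of $\Omega'$ omits $0$, so the Schwarz lemma gives
\[
E(w)\ge\frac{\rho_{\D\setminus\{0\}}(s)}{\rho_\D(s)}=\frac{1-s^2}{2s\log(1/s)}.
\]
The right side exceeds $1$ on $(0,1)$ and tends to $\infty$ as $s\to0$.
\end{proof}

\begin{lem} \label{nodrift}
There is $A\ge1$ with the following property. If $w_0\mapsto\dots\mapsto w_n$ is an orbit such that $w_j\in X$ and $d'(w_j)>A\,d(w_j)$ for all $j<n$, then $h(w_0)\asymp h(w_n)$.
\end{lem}

\begin{proof}
No implied constant below depends on $A$. Assume $n\ge1$. Put $z:=w_n\in Y$ and $r:=d(z)$. Let $\Delta$ be the disc of radius $3r$ about $z$; it misses $O_f$. Let $I$ be a base of $z$, with ends $x$ and $x'$.

Suppose that $g$ is a univalent inverse branch of an iterate on $\Delta$, and put $u:=g(z)$. The branch $g$ omits $O_f$, and in particular $\infty$. It maps the disc of radius $r$ about $z$ into the complement of $S$. So the Koebe theorems give
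\begin{equation} \label{koebe}
|u-g(x)|\asymp|u-g(x')|\asymp|g(x)-g(x')|\asymp r\,|g'(z)|\lesssim d(u).
\end{equation}
If $g(I)\subset\partial S$, then also $d(u)\le|u-g(x)|$. In that case \eqref{height} and \eqref{isom} give
\begin{equation} \label{same}
h(u)\asymp|\psi(g(x))-\psi(g(x'))|=|\psi(x)-\psi(x')|\asymp h(z).
\end{equation}
It therefore suffices to prove, for $0\le j\le n$, that $f^{-j}$ has a univalent branch $g_j$ on $\Delta$ with $g_j(z)=w_{n-j}$ and $g_j(I)\subset\partial S$.

This is trivial for $j=0$. Assume it for some $j<n$, and put $u:=w_{n-j}$ and $w:=w_{n-j-1}$. We show that if it fails for $j+1$, then $d'(w)\lesssim d(w)$. For $A$ large, this contradicts the hypothesis.

\medskip
\noindent\emph{Case 1.} Suppose $v\in g_j(\Delta)$. Then $f^j(v)\in\Delta$. By \eqref{isom}, \eqref{qs} and \eqref{same},
\[
|\psi(v)-\psi(g_j(x))|=|\psi(f^j(v))-\psi(x)|\lesssim h(z)\asymp h(u).
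\]
By \eqref{koebe} and \eqref{qs}, also $|\psi(u)-\psi(g_j(x))|\lesssim h(u)$. Hence $|\psi(u)-\psi(v)|\lesssim h(u)$, and \eqref{qs} gives $|u-v|\lesssim d(u)$. Now \eqref{sq1} and \eqref{sq2} yield
\[
|w|^2\asymp|u-v|\lesssim d(u)\lesssim|w|\,d(w).
\]
Thus $d'(w)\le|w|\lesssim d(w)$.

\medskip
\noindent\emph{Case 2.} Suppose $v\notin g_j(\Delta)$. Then $g_j(\Delta)$ contains no critical value, so the branch $g_{j+1}$ with $g_{j+1}(z)=w$ exists on $\Delta$. The arc $g_{j+1}(I)$ lies in $(\partial S\cup\partial S')\setminus\{0\}$, and hence in $\partial S$ or in $\partial S'$. In the first case the induction continues. In the second, \eqref{koebe} gives $d'(w)\le|w-g_{j+1}(x)|\lesssim d(w)$.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of theorem \ref{holder}]
Let $g$ be a branch of $f^{-n}$; we may assume $n\ge1$. Put $w_j:=f^j(g(z))$, so that $w_n=z$, and let $\mathcal E:=\prod_{j<n}E(w_j)$. Let $k\ge0$ be the least index such that $w_{k+1},\dots,w_n\in Y$. Then $w_k,\dots,w_{n-1}\in X$.

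Take $A$ from lemma \ref{nodrift} and the corresponding $\mu$ from lemma \ref{definite}. Call a time $j\in[k,n)$ \ebf{active} if $d'(w_j)\le A\,d(w_j)$, and let $m$ be the number of active times. Then $\mu^m\le\mathcal E$. The other times in $[k,n)$ form at most $m+1$ blocks of consecutive integers. Apply lemma \ref{onestep} at each active time and lemma \ref{nodrift} to each block. For a constant $C_0\ge1$, we get
\begin{equation} \label{pay}
h(w_k)\le C_0^{2m+1}\,\mathcal E^\kappa\,h(z)\le C_0\,\mathcal E^{\kappa'}h(z),\qquad\text{where }\kappa':=\kappa+\frac{2\log C_0}{\log\mu}.
\end{equation}

Next we claim that $\rho(w_0)(1+|w_0|^2)\gtrsim1/d(w_k)$. If $k=0$, this holds because $w_0\in X$. If $k>0$, it holds because $d(w_k)\ge r_0$ and the hyperbolic metric of $\Omega$ dominates a multiple of the spherical metric. By the chain rule,
\[
\frac{|g'(z)|}{1+|g(z)|^2}=\frac{\rho(z)}{\mathcal E\,\rho(w_0)(1+|w_0|^2)}\lesssim\frac{d(w_k)}{\mathcal E\,d(z)}.
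\]
By (Q1), there is $a\in(0,1/\kappa']$ such that $d\lesssim h^a$ and $h\lesssim d^a$ on $X\cup Y$. So \eqref{pay} gives
\[
d(w_k)\lesssim h(w_k)^a\lesssim\mathcal E\,h(z)^a\lesssim\mathcal E\,d(z)^{a^2}.
\]
The theorem follows with $\eta=a^2$.
\end{proof}

\section{The Proof of the Shrinking Theorem} \label{sec:shrink}

\begin{proof}[Proof of theorem \ref{shrink}]
Let $p\in\overline V$ and $\epsilon>0$. We claim that $p$ has a neighbourhood $W$ such that $W\cap\Omega_f$ is simply connected, and every inverse branch of every iterate maps $W\cap\Omega_f$ to a set of spherical diameter less than $\epsilon$.

If $p\in\Omega_f$, this follows from normality. Otherwise $p$ lies on the Siegel boundary, and we use the notation of section \ref{sec:holder}. Let $W_t$ be the preimage under $\psi$ of the disc of radius $t$ about $\psi(p)$. Fix $t_1<1$ so that the simply connected domain $W_{t_1}\setminus\overline S$ lies in $Y$. For small $t$, any two points $z,z'\in W_t\setminus\overline S$ are joined inside $W_{t_1}\setminus\overline S$ by an arc as in (Q2). Every branch $g$ on $W_t\setminus\overline S$ extends to $W_{t_1}\setminus\overline S$. By theorem \ref{holder}, the spherical distance from $g(z)$ to $g(z')$ is at most a constant times
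\[
\int_0^L\min(s,L-s)^{\eta-1}\,ds\lesssim|z-z'|^\eta.
\]
This proves the claim.

By Carath\'eodory's theorem, a Riemann map $\varphi:\D\to V$ extends continuously to $\overline\D$. For $\zeta\in\overline\D$, it maps the part of $\D$ in a small disc about $\zeta$ to a connected subset of $W\cap\Omega_f$, where $W$ is the neighbourhood of $p=\varphi(\zeta)$ found above. So the maps $g\circ\varphi$, where $g$ runs over all inverse branches on $V$, extend to an equicontinuous family on $\overline\D$. By the Arzel\`a--Ascoli theorem, every sequence of them has a uniformly convergent subsequence. If the number of iterates tends to infinity, the limit is constant by lemma \ref{fatou}.
\end{proof}

\begin{cor}[Petersen \cite{P1}] \label{petersen}
The Julia set of $f_\bS$ is locally connected.
\end{cor}

\begin{proof}
If $t$ is not a dyadic rational, the part of the external ray of angle $t$ below potential $2^{-n}$ lies in one component of $f_\bS^{-n}(V_\bS)$. So its diameter tends to $0$, uniformly in $t$. By continuity the same bound holds for all $t$. Hence the inverse B\"ottcher coordinate extends continuously to the unit circle.
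\end{proof}

The same argument gives the classical local connectivity of the Julia set of $f_\bB$.

\section{The Proof of Conformal Mateability (Theorem B)}

Let $F:\Sigma\to\Sigma$ be the branched cover of section \ref{sec:def} for the pair $f_\bS,f_\bB$, and fix a metric on $\Sigma$. Put
\[
\bZ:=Z_\bS\cup\ell_0\cup Z_\bB,\qquad \bD:=\Sigma\setminus\bZ,\qquad \bZ_n:=F^{-n}(\bZ).
\]
Like $Z$, the set $\bZ$ is a forward invariant chain which contains both critical values. The set $F^{-n}(\ell_0)$ consists of $2^n$ disjoint rays. Collapsing each of them to a point turns $\Sigma$ into a sphere $\Sigma_n$.

\begin{lem} \label{start}
There is a map $\Lambda_0:\Sigma\to\Chat$ which induces a homeomorphism $\Sigma_0\to\Chat$, maps $\bZ$ onto $Z$, is conformal on $\bS_0\cup\mathring\bN$, and satisfies $\Lambda_0\circ F=R\circ\Lambda_0$ on $\bZ$.
\end{lem}

\begin{proof}
On $\overline{\bS_0}$, use the conjugacy given by the linearizing coordinates, normalized to match the critical points. On $\bN\cup[-1,0]$ use $\chi$, sending the fixed point $(1-\sqrt5)/2$ to $\alpha$. Both maps match the chosen arcs $\gamma_0$. Extend them along the spines by lifting, so that each $\gamma_k$ goes to the corresponding $\gamma_k$. On $\gamma_1\cap\bN$ this agrees with $\chi$, because $\chi$ respects internal angles. Finally send $\ell_0$ to $\beta$. By lemma \ref{beta}, we obtain a homeomorphism from the chain $\bZ/\ell_0\subset\Sigma_0$ onto the chain $Z$, which is a conjugacy.

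This homeomorphism preserves the orientation of each of the three discs. The boundary of the complement of a chain runs once around each disc and twice along each arc, and our map matches these two circuits. In Riemann map coordinates on the two complements, it therefore induces a homeomorphism of the unit circle, which we extend radially.
\end{proof}

The map $F$ has two inverse branches $\bg_0,\bg_1:\bD\to\bD$, and $R$ has two inverse branches $g_0,g_1:D\to D$. To label them, choose $p\in\partial\bS_0$ so that neither $p$ nor $F(p)$ is critical. Near $p$ the set $\bZ_1$ coincides with $\overline{\bS_0}$. So $p$ lies on the boundary of exactly one component of $F^{-1}(\bD)$, which we take to be $\bg_0(\bD)$. In the same way, $g_0(D)$ is the component of $R^{-1}(D)$ with $\Lambda_0(p)$ on its boundary. For a binary word $\omega$ of length $n$, let $\bD_\omega$ and $D_\omega$ be the images of $\bD$ and $D$ under the corresponding compositions of branches. We call them \ebf{pieces of level $n$}. The pieces $\bD_\omega$ of level $n$ are the components of $\Sigma\setminus\bZ_n$.

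\begin{lem} \label{thin}
There are $\epsilon_n\to0$ such that, for every word $\omega$ of length $n$, the piece $D_\omega$ has diameter at most $\epsilon_n$, and $\overline{\bD_\omega}$ lies within distance $\epsilon_n$ of a single ray.
\end{lem}

\begin{proof}
The first assertion is the Shrinking Theorem for $D$. For the second, note that $\bD$ is the union of $V_\bS$, $V_\bB$ and the open rays of nonzero angle. So $\bD_\omega$ is the union of a component of $f_\bS^{-n}(V_\bS)$, a component of $f_\bB^{-n}(V_\bB)$, and the open rays with angles in an interval of length $2^{-n}$. The two components meet each of these rays, and they are uniformly small by the Shrinking Theorem. The rays are uniformly close to each other, by continuity of $t\mapsto\ell_t$.
\end{proof}

\begin{lem} \label{lifts}
There are maps $\Lambda_n:\Sigma\to\Chat$, inducing homeomorphisms $\Sigma_n\to\Chat$, such that $R\circ\Lambda_{n+1}=\Lambda_n\circ F$. For all $m\ge n$ and all words $\omega$ of length $n$, they satisfy
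\begin{equation} \label{stable}
\Lambda_m=\Lambda_n\ \text{ on }\bZ_n,\qquad \Lambda_m(\bD_\omega)=D_\omega.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\Lambda_n$ has been defined and agrees with $\Lambda_0$ on $\bZ$. The map $F$ induces a branched double cover $\Sigma_{n+1}\to\Sigma_n$, and $\Lambda_n$ sends its two critical values to those of $R$. So $\Lambda_n$ lifts to a homeomorphism $\Sigma_{n+1}\to\Chat$. There are two lifts, exchanged by $\iota$. Let $\Lambda_{n+1}$ be given by the one which sends the centre of $\bS_0$ to the centre of $\mathcal S_0$. To continue the induction, we must show that $\Lambda_{n+1}=\Lambda_0$ on $\bZ$. Recall that two lifts of $\Lambda_0\circ F$, on a connected set without critical points, agree everywhere or nowhere.

Let $n=0$. Both $\Lambda_1$ and $\Lambda_0$ lift $\Lambda_0\circ F$ on $\bZ$. Removing the critical points from $\bZ$ leaves two components. One contains the centre of $\bS_0$, so the two maps agree on it. The other contains the interior of the first arc $\gamma_1$ of the Siegel spine. By injectivity, both maps send this open arc outside $\overline{\mathcal S_0}$. But a point of $\overline{\mathcal S_0}$ has at most one preimage outside $\overline{\mathcal S_0}$, so they agree there as well.

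For general $n$, both $\Lambda_{n+1}$ and $\Lambda_1$ lift $\Lambda_0\circ F$ on $\bZ_1$. The set $\bZ$ with the critical values removed is path connected, and it contains a small loop around the periodic critical value. So its double cover, which is $\bZ_1$ with the critical points removed, is connected. Hence
\begin{equation} \label{Z1}
\Lambda_{n+1}=\Lambda_1\ \text{ on }\bZ_1\supset\bZ,
\end{equation}
and the induction is complete.

No point of $\bZ\setminus\ell_0$ is ever mapped into $\ell_0$. So $\bZ$ is a union of fibres of $\Lambda_n$, and $\Lambda_n^{-1}(D)=\bD$. Consequently $\Lambda_{n+1}$ maps the two components of $F^{-1}(\bD)$ onto the two components of $R^{-1}(D)$. It respects their labels, because $\Lambda_{n+1}(p)=\Lambda_0(p)$. Thus $\Lambda_{n+1}\circ\bg_i=g_i\circ\Lambda_n$ on $\bD$, for $i=0,1$ and all $n$. Since
\[
\bZ_{n+1}=\bZ_1\cup\bg_0(\bZ_n\cap\bD)\cup\bg_1(\bZ_n\cap\bD),
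\]
this identity and \eqref{Z1} give \eqref{stable} by induction on $n$.
\end{proof}

\begin{proof}[Proof of theorem B]
By \eqref{stable} and lemma \ref{thin}, the maps $\Lambda_m$ and $\Lambda_n$ differ by at most $\epsilon_n$ for $m\ge n$. So they converge uniformly to a continuous surjection $\Lambda$ with $\Lambda\circ F=R\circ\Lambda$. For words $\omega$ of length $n$,
\begin{equation} \label{limit}
\Lambda=\Lambda_n\ \text{ on }\bZ_n,\qquad \Lambda(\overline{\bD_\omega})\subset\overline{D_\omega}=\Lambda_n(\overline{\bD_\omega}).
\end{equation}
We check the remaining conditions of proposition \ref{criterion}.

\medskip
\noindent\emph{The map $\Lambda$ is holomorphic on the interiors.} By the classification of Fatou components, an interior point of either filled Julia set is mapped by some $F^n$ into $\bS_0\cup\mathring\bN$. Near such a point, $R^n\circ\Lambda=\Lambda_0\circ F^n$ is holomorphic and non-constant. Since $\Lambda$ is continuous, it is holomorphic there too.

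\medskip
\noindent\emph{The map $\Lambda$ is constant on each ray.} If $t$ is a dyadic rational, then $\ell_t\subset F^{-n}(\ell_0)$ for some $n$, and $\Lambda=\Lambda_n$ collapses it. Otherwise the open ray misses every $\bZ_n$. Then $\ell_t$ lies in the closure of a piece of each level $n$, and $\diam\Lambda(\ell_t)\le\epsilon_n$ for all $n$.

\medskip
\noindent\emph{Points with the same image are ray equivalent.} Call a subset of $\Sigma$ a \ebf{strand} if it is a ray or a single point. The strands form a compact family in the Hausdorff metric. Suppose $\Lambda(x)=\Lambda(y)=z$, and consider the strands $e_n:=\Lambda_n^{-1}(z)$. By \eqref{limit}, either $x\in e_n$, or $x$ lies in a piece of level $n$ whose closure meets $e_n$. In both cases, lemma \ref{thin} shows that some strand $a_n$ comes within $\epsilon_n$ of both $x$ and $e_n$. Likewise, some strand $b_n$ comes within $\epsilon_n$ of both $y$ and $e_n$. Along a subsequence, $a_n$, $e_n$, $b_n$ converge to strands $a$, $e$, $b$. Then $x\in a$, $y\in b$, and $e$ meets both $a$ and $b$. So $x$ and $y$ are ray equivalent.

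\medskip
Therefore $R=R_\nu$ realizes the conformal mating of $f_\bS$ and $f_\bB$. Any rational map which realizes it is quadratic, with a superattracting $2$-cycle and a fixed point of multiplier $\lambda$. By proposition \ref{unique}, it is M\"obius conjugate to $R_\nu$, and it equals $R_\nu$ if it belongs to the basilica family.
\end{proof}

\end{document}
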